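# The logarithmic evaluation stack as a stack of leading terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramovich, Chen, Gillam and Marcus proved that families of standard log points in a fine saturated log scheme $X$ are classified by a log algebraic stack $\wedge X$. We give a short proof by writing this stack down. It parametrizes a point of $X$, a line $L$, and a multiplicative rule that gives each section of $M_X$ a "leading term" in a power of $L$. Its log structure comes from a monoid of fractions. The universal property is then a change of variables, and algebraicity is one equation in a chart.

## 1. Introduction

Let $X$ be a fine saturated (fs) log scheme over a ring $k$. Let $\wedge'X$ be the category of families of standard log points in $X$, fibered over fs log schemes; the definition is recalled in §2.3.

**Theorem 1** ([ACGM, Theorem 1.1.1], where $k=\mathbb C$). *The fibered category $\wedge'X$ is represented by an algebraic stack with an fs log structure.*

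There is no finiteness, smoothness or separatedness hypothesis on $X$, and charts need exist only étale locally.

### Previous proofs

The proof in [ACGM] starts with Deligne–Faltings targets of rank one. It defines minimal families, proves that they exist, are unique and form an open locus, and locates them in a fiber product of Olsson's stacks of log structures [O1]. Two applications of a limit theorem from [AC] then give the general case. Gillam [G] gave a categorical theory of minimality and worked it out for log points.

Wise [W] deduced Theorem 1, also for targets that are stacks, from a much more general theorem on spaces of log morphisms. That theorem rests on Olsson's stacks and Gillam's criterion.

The simplest earlier proof that I know is contained in Herr's work on log jets [H, Theorem 1.1, Proposition 1.2 and §2]. It needs neither Olsson's stacks nor minimality. It first represents maps from the *trivial* family of log points, and has six stages:

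1. Treat the target $\mathbb A^1$.
2. Pass to $\mathbb A^n$ by products.
3. Pass to targets that are strict over $\mathbb A^n$.
4. Present a chart monoid as a coequalizer of free monoids, and take the corresponding equalizer of fs log schemes.
5. Glue over an étale cover of $X$ to get a log algebraic space.
6. Take the quotient by $\mathbb G_m$ and identify it with $\wedge X$.

### What is new

We define the representing stack and its log structure by global formulas, for every $X$ at once. The proof then consists of one explicit bijection (Lemma 2) and one calculation in an arbitrary chart (§3.3).

There is no reduction to special targets and no presentation by free monoids. We take no equalizer or quotient of log schemes, and we never descend a log structure. Minimality and Olsson's stacks are not used. From log geometry we need only the definitions and the universal property of the associated log structure.

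Section 4, which is not needed for Theorem 1, recovers the descriptions of $\wedge X$ in [ACGM]. It also uses the same method to settle three points left open in [H], for jets of finite order.

Three ideas have precedents. Testing against the non-fine log structure $\mathrm{id}\colon\mathcal O_T\to\mathcal O_T$ appears in Fleming's account [F, §4.2] of Dutter's log jet schemes. The log structure we construct agrees with the "basic" log structure that Gillam attaches to a given family [G, §3]. For the target $\mathbb A^1$, our chart calculation is an observation of Wise recorded in [H, §2.1]. The observation that shortens the proof is that the basic log structure depends only on the leading terms of a family, and that leading terms form an elementary moduli problem over ordinary schemes.

## 2. Definitions

All schemes are over $k$, and all sheaves are étale sheaves. We write $\underline S$ for the scheme underlying a log scheme $S$, and we set $0^0=1$.

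### 2.1. Log structures

A log structure on a scheme $T$ is a homomorphism of sheaves of monoids $\alpha\colon M\to(\mathcal O_T,\cdot)$ that identifies $\alpha^{-1}(\mathcal O_T^*)$ with $\mathcal O_T^*$. It is not assumed fs unless we say so. In particular, $\mathcal O_T$ with the identity map is a log structure.

Any homomorphism $\beta\colon Q\to\mathcal O_T$ has an associated log structure $(Q,\beta)^{\log}$, whose formation commutes with pullback [K, §1]. It is characterized by
$$
\operatorname{Hom}\big((Q,\beta)^{\log},M\big)=\{\text{homomorphisms } g\colon Q\to M \text{ with } \alpha g=\beta\}
\tag{1}
$$
for all log structures $M$. A log structure is *fs* if étale locally it has the form $(P,a)^{\log}$, where $P$ is a finitely generated, integral, saturated monoid, viewed as a constant sheaf.

### 2.2. Stacks

Let $W$ be a stack over schemes. An fs log structure on $W$ assigns an fs log structure $M_w$ on $T$ to each $w\in W(T)$. To each arrow $w_1\to w$ over $h\colon T_1\to T$ it assigns an isomorphism $h^*M_w\to M_{w_1}$, compatibly with composition. These data *represent* the fibered category whose objects over a log scheme $S$ are the pairs
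$$
\big(w\in W(\underline S),\ \psi\colon M_w\to M_S\big).
$$
Its arrows are arrows of $W$ compatible with the maps $\psi$ (see [G, §1]).

We use two textbook facts about ordinary stacks [O2, Chapters 5 and 8].

* **(A)** A sheaf on $T$-schemes that is a scheme étale locally on $T$ is an algebraic space. (It is the quotient of a scheme by an étale equivalence relation.)
* **(B)** A stack that is representable by algebraic spaces over an algebraic stack is algebraic.

### 2.3. Families of standard log points

For a line bundle $L$ on $T$, let
$$
N_L=\coprod_{n\ge0}\{\text{generators of }L^{\otimes n}\},
$$
a graded sheaf of monoids under tensor product. Map it to $\mathcal O_T$ by the inclusion in degree $0$ and by zero in positive degrees. This is the Deligne–Faltings log structure of $L$ with the zero section.

For any log structure $M$ on $T$, put $M\langle L\rangle=M\oplus_{\mathcal O_T^*}N_L$. If $t$ generates $L$, then
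$$
M\langle L\rangle=M\times t^{\mathbb N},\qquad \alpha(mt^n)=0^n\alpha(m).
\tag{2}
$$
We call $n$ the degree of $mt^n$. By (2), if $x\in M\langle L\rangle$ and $\ell\in N_L$ have the same degree, there is a unique section $x/\ell$ of $M$ with $x=(x/\ell)\,\ell$.

A *family of standard log points* over $S$ is a log scheme $S_L=(\underline S,M_S\langle L\rangle)$ with its projection to $S$ [ACGM, Definition 2.2.2 and §2.3]. An object of $\wedge'X$ is such a family with a morphism $S_L\to X$. Arrows are cartesian squares of families compatible with the maps to $X$ [ACGM, Definition 2.4.1].

These arrows are easy to describe. By (2), the base change of $S_L$ along $h\colon S_1\to S$ is $(S_1)_{h^*L}$. Moreover, $S$-isomorphisms between $S_L$ and $S_{L'}$ correspond to isomorphisms between $L$ and $L'$. Indeed, such an isomorphism and its inverse are given locally by $t\mapsto mt'^{\,n}$ and $t'\mapsto m't^{n'}$. Then $t=mm'^{\,n}t^{nn'}$, so $n=1$ and $m$ is a unit.

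Thus an object of $\wedge'X$ over $S$ is a triple
$$
\big(f\colon\underline S\to\underline X,\quad L,\quad \phi\colon f^*M_X\to M_S\langle L\rangle\big),
\tag{3}
$$
where $\phi$ is a morphism of log structures. An arrow $(f_1,L_1,\phi_1)\to(f,L,\phi)$ over $h$ is an isomorphism $h^*L\cong L_1$ under which $(f,\phi)$ pulls back to $(f_1,\phi_1)$.

## 3. Proof of Theorem 1

### 3.1. The construction

Replace $M_S$ by the structure sheaf in (3). That is, for a scheme $T$, let $W(T)$ be the groupoid of triples
$$
w=\big(f\colon T\to\underline X,\quad L,\quad \lambda\colon f^*M_X\to\mathcal O_T\langle L\rangle\big),
$$
where $L$ is a line bundle and $\lambda$ is a morphism of log structures. Here
$$
\mathcal O_T\langle L\rangle=\coprod_{n\ge 0}L^{\otimes n},
$$
with a separate zero in each degree. We pull $\lambda$ back along $h\colon T_1\to T$ using the natural map $h^{-1}(\mathcal O_T\langle L\rangle)\to\mathcal O_{T_1}\langle h^*L\rangle$. Morphisms of schemes, line bundles and morphisms of sheaves all glue, so $W$ is a stack.

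(For motivation, suppose a smooth curve meets the boundary of $X$ at an isolated point with cotangent line $L$. Then $\lambda(m)$ is the leading term of the function $\alpha(m)$ along the curve.)

For $w\in W(T)$, form the sheaf of monoids
$$
Q_w=\big\{(m,\ell)\in f^*M_X\times N_L:\ \deg\lambda(m)=\deg\ell\big\}\big/\mathcal O_T^*,
$$
where units act diagonally. Write $[m:\ell]$ for the class of $(m,\ell)$, and define
$$
\beta[m:\ell]=\lambda(m)/\ell\in\mathcal O_T,\qquad M_w=(Q_w,\beta)^{\log}.
$$
An arrow $w_1\to w$ over $h$ induces a map
$$
h^*M_w\to M_{w_1},\qquad [m:\ell]\mapsto[h^*m:h^*\ell],
\tag{4}
$$
and these maps are compatible with composition. We will show that $W$, with the log structures $M_w$, is the required stack.

### 3.2. A change of variables

For any log structure $M$ on $T$, there is a morphism of log structures
$$
\operatorname{lt}\colon M\langle L\rangle\to\mathcal O_T\langle L\rangle,\qquad m\ell\mapsto\alpha(m)\ell .
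$$
An *$M$-lift* of $\lambda$ is a homomorphism $\phi\colon f^*M_X\to M\langle L\rangle$ with $\operatorname{lt}\circ\phi=\lambda$. It is automatically a morphism of log structures, because $\operatorname{lt}$ and $\lambda$ are.

**Lemma 2.** *The $M$-lifts $\phi$ of $\lambda$ correspond bijectively to the morphisms $\psi\colon M_w\to M$, by the rule*
$$
\phi(m)=\psi[m:\ell]\cdot\ell .
\tag{5}
$$

*Proof.* By (1), a morphism $M_w\to M$ is a homomorphism $\psi\colon Q_w\to M$ with $\alpha\psi=\beta$.

Given $\phi$, put $\psi[m:\ell]=\phi(m)/\ell$. This is well defined because $\phi$ is the identity on units. It is multiplicative, and $\alpha\psi[m:\ell]=\lambda(m)/\ell=\beta[m:\ell]$.

Given $\psi$, define $\phi(m)$ locally by (5), using any $\ell$ of the same degree as $\lambda(m)$. For a unit $u$ we have $\alpha\psi[1:u]=u^{-1}$, so $\psi[1:u]=u^{-1}$. Hence (5) is unchanged when $\ell$ is replaced by $u\ell$, and $\phi$ is well defined. It is multiplicative, and $\operatorname{lt}\phi(m)=\beta[m:\ell]\,\ell=\lambda(m)$.

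The two constructions are inverse to each other. ∎

### 3.3. The calculation in a chart

Fix $f\colon T\to\underline X$ and $L$. Étale locally on $T$, the bundle $L$ has a generator $t$, and $f^*M_X=(P,a)^{\log}$ with $P$ an fs monoid. In that case, by (1) and (2), to give $\lambda$ is to give homomorphisms $b\colon P\to(\Gamma(T,\mathcal O_T),\cdot)$ and $c\colon P\to\Gamma(T,\mathbb N)$ such that
$$
0^{c(p)}\,b(p)=a(p)\qquad\text{for all }p\in P.
\tag{6}
$$
The correspondence is $\lambda(p)=b(p)t^{c(p)}$, and the same description holds over every $T$-scheme. This has two consequences.

**The stack $W$ is algebraic.** Consider the map $W\to\underline X\times B\mathbb G_m$ that forgets $\lambda$. Its fiber over $(f,L)$ is the sheaf of choices of $\lambda$ on $T$-schemes. In the local situation above, $b$ is a map to $\operatorname{Spec}k[P]$. Since $P$ is finitely generated, $c$ is a locally constant function with values in the set $\operatorname{Hom}(P,\mathbb N)$. So the fiber is the scheme
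$$
\coprod_{c\in\operatorname{Hom}(P,\mathbb N)}\operatorname{Spec}_T\ \mathcal O_T[P]\big/\big(0^{c(p)}z^p-a(p):p\in P\big),
\tag{7}
$$
where $z^p$ is the monomial of $p$. By (A), the map $W\to\underline X\times B\mathbb G_m$ is representable by algebraic spaces. By (B), $W$ is algebraic.

**The $M_w$ form an fs log structure on $W$.** Let $\lambda$ be given by $(b,c)$. By (1) and (2), its $M$-lifts are exactly the maps determined by $p\mapsto g(p)t^{c(p)}$, where $g\colon P\to M$ is a homomorphism with $\alpha g=b$. (Compatibility with $a$ is automatic, by (6).) So Lemma 2 says that restriction along $p\mapsto[p:t^{c(p)}]$ is a bijection
$$
\operatorname{Hom}(M_w,M)\xrightarrow{\ \sim\ }\operatorname{Hom}\big((P,b)^{\log},M\big)
$$
for every log structure $M$. By Yoneda's lemma,
$$
M_w\cong(P,b)^{\log}.
$$
Hence $M_w$ is fs. The map (4) is locally the canonical map $h^*(P,b)^{\log}\to(P,h^*b)^{\log}$, so it is an isomorphism.

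### 3.4. Conclusion

Let $(f,L,\phi)$ be an object of $\wedge'X$ over $S$. Then $\phi$ is an $M_S$-lift of exactly one $\lambda$, namely $\operatorname{lt}\circ\phi$. By Lemma 2, the object is therefore the same thing as a pair
$$
\big(w=(f,L,\lambda)\in W(\underline S),\ \psi\colon M_w\to M_S\big).
$$

On either side, an arrow over $h\colon S_1\to S$ requires $f_1=f\circ\underline h$ and is given by an isomorphism $h^*L\cong L_1$. In $\wedge'X$ it must satisfy $\phi_1(h^*m)=h^*\phi(m)$. Applying $\operatorname{lt}$ and using (5), we see that this is equivalent to the two conditions
$$
\lambda_1(h^*m)=h^*\lambda(m),\qquad \psi_1[h^*m:h^*\ell]=h^*\psi[m:\ell].
$$
These define an arrow $(w_1,\psi_1)\to(w,\psi)$. Hence $\wedge X=(W,\{M_w\})$ represents $\wedge'X$. This proves Theorem 1. ∎

**Remark.** The proof never uses that the test object $S$ is fs, so $\wedge X$ classifies families over all log schemes. It also applies when $X$ is an algebraic stack with an fs log structure. The only change is that the equality $f_1=f\circ\underline h$ becomes a specified isomorphism.

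## 4. Complements

### 4.1. Comparison with the original construction

Call a family over an fs log scheme $S$ *minimal* if its classifying map $S\to\wedge X$ is strict, that is, if $\psi$ is an isomorphism. Then $W$ is equivalent to the stack of minimal families. The combinatorial criterion for minimality now follows from the construction. Write $\overline M=M/\mathcal O^*$.

**Corollary 3.** *For a geometric point $s$ of $S$, let $\rho$ be the composite*
$$
\overline M_{X,f(s)}\xrightarrow{\ \phi\ }\overline M_{S,s}\oplus\mathbb N\longrightarrow\overline M_{S,s}.
$$
*The family is minimal if and only if, for every $s$, the induced map $\overline M_{X,f(s)}/\rho^{-1}(0)\to\overline M_{S,s}$ is an isomorphism.*

*Proof.* The map $[m:\ell]\mapsto\overline m$ identifies $Q_w$ modulo the units $[u:1]$ with $f^{-1}\overline M_X$. Under this identification $\psi$ induces $\rho$. Since $\beta=\alpha\psi$, the stalk of $\overline M_w=Q_w/\beta^{-1}(\mathcal O^*)$ at $s$ is $\overline M_{X,f(s)}/\rho^{-1}(0)$. Finally, a morphism of integral log structures is an isomorphism exactly when it is one modulo units. ∎

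When $\overline M_{X,f(s)}$ is $0$ or $\mathbb N$, the condition says that $\rho$ is surjective. This is [ACGM, Definition 3.1.1].

**Example.** Let $M_X$ be the Deligne–Faltings log structure of a line bundle $E$ with a map $\sigma\colon E\to\mathcal O_X$, and let $D$ be the zero scheme of $\sigma$. Then $\lambda$ amounts to a locally constant integer $c\ge0$ and a linear map $f^*E\to L^{\otimes c}$. For $c=0$, equation (6) says that this map is $f^*\sigma$. For $c>0$, it says only that $f$ factors through $D$.

So $W$ is the disjoint union of $\underline X\times B\mathbb G_m$ and the total spaces of the line bundles $E^\vee\boxtimes L^{\otimes c}$ on $D\times B\mathbb G_m$, for $c>0$. This is the decomposition by contact order in [ACGM, §3.4].

### 4.2. Log jets

Fix $1\le r\le\infty$. For $0\le n<\infty$, let $\Delta_n$ be $\operatorname{Spec}k[\epsilon]/(\epsilon^{n+1})$ with the log structure associated to $\mathbb N\ni1\mapsto\epsilon^r$, where $\epsilon^\infty=0$. Thus $\Delta_0$ is the standard log point.

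Herr proves, over a field, that $S\mapsto\operatorname{Hom}(S\times\Delta_n,X)$ is represented on fs log schemes by a log algebraic space. In [H, §§2.1–2.2] he leaves open whether this space is always a scheme, whether the truncation maps are always strict, and whether it represents the same functor on all log schemes. Our method answers all three questions affirmatively.

**Proposition 4.** *Let $X$ be an fs log scheme. The functor $S\mapsto\operatorname{Hom}(S\times\Delta_n,X)$ on all log schemes is represented by an fs log scheme $J_n$. The truncation maps $J_{n+1}\to J_n$ are strict.*

We use Gabber's theorem that fpqc descent is effective for ind-quasi-affine morphisms [St, Tag 0APK]. A scheme is ind-quasi-affine if its quasi-compact opens are quasi-affine, and a morphism is so if the preimage of every affine open is. Disjoint unions of affine schemes are examples.

*Proof.* Identify the étale sites of $T$ and $T[\epsilon]=T\times\underline\Delta_n$. Since $\mathcal O_{T[\epsilon]}^*=\mathcal O_T^*\times(1+\epsilon\mathcal O_{T[\epsilon]})$, the log structure of $(T,M)\times\Delta_n$ is
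$$
M\times(1+\epsilon\mathcal O_{T[\epsilon]})\times\mathbb N,\qquad (m,v,j)\mapsto\alpha(m)\,v\,(\epsilon^r)^j .
$$
Define a sheaf on schemes by $\underline J_n(T)=\operatorname{Hom}\big((T,\mathcal O_T)\times\Delta_n,X\big)$. An element $w$ is a map $f\colon T[\epsilon]\to\underline X$ with a homomorphism
$$
(\beta,v,c)\colon f^{-1}M_X\to\mathcal O_T\times(1+\epsilon\mathcal O_{T[\epsilon]})\times\mathbb N
$$
compatible with the structure maps. Put $M_w=(f^{-1}M_X,\beta)^{\log}$, a log structure on $T$.

A morphism $(T,M)\times\Delta_n\to X$ is such a $w$ together with a homomorphism $g\colon f^{-1}M_X\to M$ satisfying $\alpha g=\beta$. By (1), $g$ is a morphism $M_w\to M$. This is the required universal property.

Now let $U\to\underline X$ be étale, with $U$ affine and $M_X|_U=(P,a)^{\log}$ for an fs monoid $P$. A lift of $f|_T$ to $U$ extends uniquely to $T[\epsilon]$. So a $T$-point of $\underline J_n\times_{\underline X}U$ is a map $f\colon T[\epsilon]\to U$ together with homomorphisms $b,v,c$ from $P$ to the three factors above, satisfying
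$$
b(p)\,v(p)\,(\epsilon^r)^{c(p)}=f^*a(p).
$$
By (1), the morphisms $(T,M)\times\Delta_n\to X$ that induce $w$ correspond to the lifts of $b$ to $M$. As in §3.3, this gives $M_w\cong(P,b)^{\log}$. Hence the $M_w$ are fs and compatible with pullback.

Fix $c\in\operatorname{Hom}(P,\mathbb N)$. The map $f$ is a point of the ordinary jet scheme of $U$, which is affine. The values of $b$ and $v$ on generators of $P$ are given by finitely many functions on $T$, and all the conditions are polynomial equations. So $\underline J_n\times_{\underline X}U$ is a disjoint union of affine schemes, and $\underline J_n$ is a scheme by Gabber's theorem.

Truncation changes neither the sheaf $f^{-1}M_X$ nor $\beta$, so it is strict. ∎
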